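# Polyhedra and their symmetric products

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article deals with the uniqueness problem for the symmetric products of Borsuk and Ulam,
$$F_n(X)=\{A\subset X : 1\le |A|\le n\}.$$
We show that a finite-dimensional continuum need not be determined by its symmetric product: there are two non-homeomorphic contractible polyhedra $X$ and $Y$ of dimension two with
$$F_2(X)\cong F_2(Y).$$

For polyhedra, no other exponent behaves in this way. When $X$ is a compact connected polyhedron, $Y$ is any compact metric space and $n\ge 3$,
$$F_n(X)\cong F_n(Y)\implies X\cong Y .$$

For $n\ge4$, the same implication holds for every finite-dimensional locally connected continuum $X$ with a dense set of manifold points, and every homeomorphism between the symmetric products preserves the singletons.

---

The non-empty subsets of a compact metric space $X$ with at most $n$ points form, under the Hausdorff distance, the $n$-th symmetric product $F_n(X)$ of Borsuk and Ulam [BU]. It is a quotient of $X^n$. For the cartesian square, Ulam asked whether $X^2$ determines $X$. Fox found counterexamples in dimension four [Fo], whereas Rosicki has shown that the answer is positive among compact connected polyhedra of dimension two [Ro]. The corresponding problem for symmetric products, surveyed by Illanes [Il], goes under the following name.

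**Definition (Unique symmetric product).** A continuum $X$ has *unique $n$-th symmetric product* if every continuum $Y$ with $F_n(Y)\cong F_n(X)$ is homeomorphic to $X$.

Castañeda and Illanes have shown that finite graphs have this property for every $n$ [CI]. Their theorem has been carried over to classes of dendrites [AHM] and, for $n\ge 4$, to the wired continua of Hernández-Gutiérrez and Martínez-de-la-Vega, which include the continua whose free arcs are dense [HM]. As far as we know, it has remained open whether *any* continuum of finite dimension fails to have unique symmetric products. We shall answer this question and determine the exponents for which uniqueness holds for all polyhedra.

There are two natural places to look for $X$ inside $F_2(X)$. The first is the set of singletons. It is invisible over a surface, because the symmetric square of a disc is a four-dimensional ball, as shown by Molski [Mo]. The second is the set of pairs containing a given special point of $X$. When special points only occur along arcs, one sees a product of $X$ with an interval instead. Such a product forgets the cyclic order in which bands are attached to a disc, an observation going back to Whitehead [Wh]. We shall see that, for four bands, the whole symmetric square forgets this order.

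**Theorem [2.7] (two points).** *There exist two non-homeomorphic compact contractible polyhedra $X$ and $Y$ of dimension two such that*
$$F_2(X)\cong F_2(Y).$$

With more points, one may hope to recognise the singletons. In dimension one, this is done in [CI] and [HM] by asking whether the manifold part of $F_n(X)$ is connected near a given point, and we shall borrow this idea. In higher dimensions no local test can suffice, since a singularity of $X$ can imitate the collision of $n$ points [3.3]. We shall detect these imitations by moving one of their points along a path.

**Theorem [3.5, 3.6] (three points or more).** *Let $X$ be a compact connected polyhedron, let $Y$ be a compact metric space and let $n\ge3$. If there is a homeomorphism*
$$h\colon F_n(X)\longrightarrow F_n(Y),$$
*then $X$ and $Y$ are homeomorphic. When $n\ge4$, the map $h$ itself restricts to a homeomorphism between the spaces of singletons.*

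The first section introduces the local invariants that we need. The second section, which uses none of them, contains the counterexample. The third section proves the uniqueness theorem, for a class of spaces much larger than polyhedra when $n\ge 4$. Further examples are gathered in the last section.

## 1. Different kinds of points

We begin with the vocabulary used to tell the points of a symmetric product apart. All spaces are separable, metrisable and locally compact.

### 1.1. Symmetric products

We identify $X$ with the closed subspace $F_1(X)\subset F_n(X)$. For disjoint open subsets $U_1,\dots,U_k$ of $X$, we write $\langle U_1,\dots,U_k\rangle$ for the set of those $A\in F_n(X)$ which lie in their union and meet each of them. These sets form a basis of the topology. When $k=n$,
$$\langle U_1,\dots,U_n\rangle\cong U_1\times\dots\times U_n .$$

### 1.2. Recollections on cohomology manifolds

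A factor of a manifold need not be a manifold. For this reason we shall work with cohomology manifolds over $\mathbb Z/2$, without boundary, and abbreviate "cohomology manifold of dimension $m$" to "$m$-cm". We only need the following standard facts [Bo, Ch. I], [Br, §V.16].

* **(M1)** Topological $m$-manifolds are $m$-cms, and so are open subsets of $m$-cms. An $m$-cm is locally connected, has cohomological dimension $m$ and has the local homology of $\mathbb R^m$. A $0$-cm is discrete and a $1$-cm is a $1$-manifold.
* **(M2)** A non-empty product is a cohomology manifold if and only if both factors are, and the dimensions then add up.
* **(M3)** A connected $m$-cm is not separated by a closed subset of cohomological dimension at most $m-2$.

**Definition 1.1 (Regular point).** A point $z$ of a space is *regular of dimension $m$* if it has an open neighbourhood which is an $m$-cm. A point which is not regular is *singular*. We denote by $\mathcal D(z)$ the set of integers $m$ such that $z$ is a limit of regular points of dimension $m$.

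**Definition 1.2 ($\mathfrak M$-space).** An *$\mathfrak M$-space* is a locally connected continuum with more than one point, whose regular points are dense and have bounded dimension.

Compact connected polyhedra other than the point are $\mathfrak M$-spaces. In an $\mathfrak M$-space, $\mathcal D(x)$ is a non-empty finite set of positive integers, and $\mathcal D(x')\subset \mathcal D(x)$ for all $x'$ close to $x$.

**Lemma 1.3.** *Let $X$ be an $\mathfrak M$-space. The regular points of $F_n(X)$ are dense, and for $A\in F_n(X)$,*
$$\mathcal D(A)=\{m_1+\dots+m_n \;:\; A=\{a_1,\dots,a_n\},\ m_i\in \mathcal D(a_i)\},$$
*where repetitions are allowed among the $a_i$.*

*Proof.* Since $X$ has no isolated point, the sets made of $n$ distinct regular points are dense in $F_n(X)$. By (M2), such a set is regular and its dimension is the sum of the dimensions of its points. Hence $m\in\mathcal D(A)$ exactly when $A$ is a limit of such sets of total dimension $m$. After passing to a subsequence, each of the $n$ points converges and has constant dimension. This gives the formula. ∎

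**Lemma 1.4.** *Let $X$ be an $\mathfrak M$-space and let $n\ge3$. If $A\in F_n(X)$ is regular and has fewer than $n$ points, then $n=3$ and $A$ is regular of dimension $3$.*

*Proof.* Being regular of dimension $m$ is an open condition, so we may assume that $A$ consists of $n-1$ regular points, of dimensions $e_1,\dots,e_{n-1}$. Choose small disjoint connected neighbourhoods $U_i$ of these points. Then $O=\langle U_1,\dots,U_{n-1}\rangle$ is a connected $m$-cm.

The sets with $n-1$ points form a closed subset $\prod U_j\subset O$ of dimension $\sum e_j$. Its complement is the disjoint union of $n-1$ non-empty open subsets, according to which $U_i$ contains two points. The $i$-th of them has dimension $e_i+\sum e_j$, which must equal $m$. By (M3), every $e_i$ is $1$. The $U_i$ are thus intervals, and $O$ is locally a union of $n-1$ half-spaces along their common boundary. Its local homology at $A$ has rank $n-2$, so $n=3$ and $m=3$. ∎

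**Lemma 1.5.** *Let $X$ be an $\mathfrak M$-space and let $Y$ be a compact metric space with $F_n(Y)\cong F_n(X)$. Then $Y$ is an $\mathfrak M$-space.*

*Proof.* As a continuous image of $X^n$, the space $F_n(Y)$ is a locally connected continuum. It has more than one point, so $Y$ is connected and infinite.

Every $y\in Y$ then belongs to a set with $n$ points, near which $F_n(Y)$ is a product of open subsets of $Y$. It follows that $Y$ is locally connected and, by [1.3] and (M2), that its regular points are dense. A regular point of dimension $e$ in $Y$ produces regular points of dimension $ne$ in $F_n(Y)$, so $e$ is bounded. ∎

### 1.3. Cores

In this subsection, all spaces have a dense set of regular points.

**Definition 1.6 (Unibranch point).** A point $z$ is *unibranch* if every open neighbourhood $O$ of $z$ contains a neighbourhood of $z$ whose regular points all lie in a single component of the regular part of $O$.

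Regular points are unibranch. By (M2), the regular part of a product is the product of the regular parts. Hence a point of a product is unibranch if and only if all its coordinates are.

**Definition 1.7 (Core).** A point $z$ is a *core of weight $(m,k)$* if it has an open neighbourhood $O$ such that

* the regular points of $O$ have dimension $m$;
* the singular unibranch points of $O$ form a closed subset $Q\subset O$, which is a $k$-cm and contains $z$;
* every point of $Q$ is a limit of points which are not unibranch.

These conditions pass to smaller open neighbourhoods of $z$. The weight is determined by $z$, and all points of $Q$ are cores of that same weight.

**Lemma 1.8.** *Let $V$ be an $e$-cm. A point $(t,v)\in U\times V$ is a core of weight $(m+e,k+e)$ if and only if $t$ is a core of weight $(m,k)$.*

*Proof.* The regular, singular and unibranch loci of $U\times V$ are the products with $V$ of those of $U$. The claim follows from (M2), by using product neighbourhoods. ∎

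## 2. Hidden symmetries of a disc

A homeomorphism of a disc can only permute four disjoint boundary arcs dihedrally. We shall show that the symmetric square of the disc allows all permutations.

We shall freely use the Schoenflies theorem in dimension two, and the extension by *coning* of a homeomorphism between the boundaries of two balls.

### 2.1. Two handlebodies

Let $D$ be the closed unit disc, let $I=[0,1]$ and let $\rho$ be the rotation of $D$ by a quarter turn. Cut $\partial D$ into eight equal closed arcs
$$J_1,\ L_1,\ J_2,\ L_2,\ J_3,\ L_3,\ J_4,\ L_4$$
in anticlockwise order, with indices taken modulo $4$. We write $J_i=[a_i,b_i]$, so that $L_i=[b_i,a_{i+1}]$. Choose anticlockwise parametrisations $\iota_i\colon I\to J_i$ with $\iota_{i+1}=\rho\,\iota_i$.

For subsets $C,C'\subset D$, we set
$$C+C'=\{\{u,v\}: u\in C,\ v\in C'\}\subset F_2(D).$$
Rescaling exhibits $F_2(D)$ as the cone on
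$$\Sigma=\partial D+D .$$

**Lemma 2.1 (Folding).** *Let $C\subset\partial D$ be a closed arc. The map $C\times D\to C+D$ folds the square $C\times C$ along its diagonal and makes no other identification. Its image is a $3$-ball, whose boundary is the image of $\partial(C\times D)\setminus\operatorname{int}(C\times C)$.*

*Proof.* The first statement is clear. The square is a disc in the sphere $\partial(C\times D)$. We can therefore identify $C\times D$ with a half-ball, in such a way that the square becomes the flat face and the exchange of its coordinates becomes a reflection of that face. Doubling the angles around the axis of the reflection identifies the quotient with a whole ball. ∎

Let $B_i=J_i+D$. For $i\ne j$, the intersection
$$Q_{ij}=B_i\cap B_j=J_i+J_j$$
is a disc lying in the boundary of both balls, and these six discs are disjoint. Thus
$$H=B_1\cup B_2\cup B_3\cup B_4$$
is a compact $3$-manifold. Its boundary $S$ is the union of the four pairs of pants
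$$P_i=\partial B_i\setminus\textstyle\bigcup_{j\ne i}\operatorname{int}Q_{ij}.$$
In the same way, the four balls $L_i+D$ form a compact $3$-manifold $H^*$.

**Lemma 2.2.** *One has $\Sigma=H\cup H^*$ and $H\cap H^*=S=\partial H^*$.*

*Proof.* The first equality is clear. Let $J$ and $L$ be the unions of the $J_i$ and of the $L_i$. A set belongs to $H\cap H^*$ when it meets both $J$ and $L$, so
$$H\cap H^*=\big((J\cap L)+D\big)\cup(J+L).$$
By [2.1], $P_i=(\partial J_i+D)\cup(J_i+L)$, and the union of the $P_i$ is the same set. The case of $\partial H^*$ is symmetric. ∎

We shall use the following parametrisations:
$$q_i\colon I\times D\to B_i,\quad q_i(s,z)=\{\iota_i(s),z\},\qquad\qquad \kappa_j\colon I^2\to I\times D,\quad \kappa_j(s,t)=(s,\iota_j(t)).$$
If $w$ denotes the exchange of the coordinates of $I^2$, then
$$q_i\kappa_j=q_j\kappa_i w\qquad\text{and}\qquad \rho\, q_i=q_{i+1}(\mathrm{id}\times\rho).$$

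The four squares $K_j=\kappa_j(I^2)$ are disjoint. The maps $\kappa_j$ all induce the same orientation of the sphere $\partial(I\times D)$, while $w$ reverses orientation. The maps $q_i$ therefore define an orientation of $H$, hence of $S$, and $\rho$ preserves it.

The image $\alpha_i=q_i(\partial K_i)$ is an arc in the interior of $P_i$, which we call the *slit*. The map $q_i$ restricts to a homeomorphism
$$\partial(I\times D)\setminus K_i\;\cong\;\partial B_i\setminus\alpha_i .$$

### 2.2. Four curves

Consider the four disjoint discs of $H^*$
$$R_k=L_{k+1}+L_{k+2},$$
and their boundaries $\gamma_k=\partial R_k\subset S$. The description of these curves in the next lemma makes no reference to the cyclic order of the indices.

**Lemma 2.3.** *The curve $\gamma_k$ does not meet $P_k$. Whenever $\{i,j,k,l\}=\{1,2,3,4\}$, the intersection $\gamma_k\cap P_i$ is an arc joining $\partial Q_{ij}$ to $\partial Q_{il}$, which meets $\partial P_i$ only at its ends.*

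*Proof.* Put $m=k+2$, so that $R_k=L_{m-1}+L_m$. The four sides of this square can be grouped into three arcs,
$$b_{m-1}+L_m\subset P_{m-1},\qquad (a_m+L_m)\cup(b_m+L_{m-1})\subset P_m,\qquad a_{m+1}+L_{m-1}\subset P_{m+1}.$$
The two halves of the middle arc meet at $\{a_m,b_m\}$. The ends of the three arcs are
$$\{b_{m-1},b_m\}\in Q_{m-1,m},\qquad \{a_m,a_{m+1}\}\in Q_{m,m+1},\qquad \{b_{m-1},a_{m+1}\}\in Q_{m-1,m+1}.$$
No other element of $\gamma_k$ meets two of the $J_i$, and none meets $J_k$. ∎

**Lemma 2.4.** *Let $g$ be a homeomorphism of $S$ which is isotopic to one permuting the curves $\gamma_k$. Then $g$ extends to a homeomorphism of $H^*$.*

*Proof.* Using a collar of $S$ in $H^*$, we may assume that $g$ permutes the curves. Extend it over the discs $R_k$ by coning. Each of
$$N_+=(L_1+D)\cup(L_3+D),\qquad N_-=(L_2+D)\cup(L_4+D)$$
is a union of two balls along a boundary disc, and is thus a ball. They cover $H^*$, and their intersection is $\bigcup R_k$, which lies in the boundary of both.

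The complement of the four curves in $S$ is the disjoint union of the two open connected sets $\partial N_\pm\setminus\bigcup R_k$. The map $g$ either preserves or exchanges them, so its extension preserves or exchanges the spheres $\partial N_\pm$. We finish by coning over $N_+$ and $N_-$. ∎

**Proposition 2.5 (Hidden symmetry).** *For every permutation $\sigma$ of $\{1,2,3,4\}$, there exist homeomorphisms $\Phi$ of $F_2(D)$, $\varphi_i$ of $I\times D$ and $\varphi_{ij}$ of $I^2$ such that, for all $i$ and $j$,*
$$\Phi\, q_i=q_{\sigma i}\,\varphi_i,\qquad \varphi_i\,\kappa_j=\kappa_{\sigma j}\,\varphi_{ij},\qquad \varphi_{ji}=w\,\varphi_{ij}\,w,\qquad\varphi_{ii}=\mathrm{id}.$$

*Proof.* We first build an orientation-preserving homeomorphism $g$ of $S$ with $g(P_i)=P_{\sigma i}$ and $g(\gamma_k)=\gamma_{\sigma k}$.

By [2.3], each circle $\partial Q_{ij}$ carries two marked points, one on each $\gamma_k$ with $k\notin\{i,j\}$. Send this circle onto $\partial Q_{\sigma i,\sigma j}$, taking the point of $\gamma_k$ to the point of $\gamma_{\sigma k}$ and the boundary orientation from $P_i$ to that from $P_{\sigma i}$. The latter condition is unchanged when $i$ and $j$ are exchanged. Then send each arc $\gamma_k\cap P_i$ onto $\gamma_{\sigma k}\cap P_{\sigma i}$, extending the map already given on its ends.

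The three arcs in $P_i$ are disjoint and join its boundary circles in pairs, so they cut $P_i$ into two hexagons. The boundary of either hexagon is traced by the following rule: go along $\partial P_i$ in the positive direction to the next marked point, follow the arc which starts there, and repeat. Our map respects this rule. It thus sends boundaries of hexagons to boundaries of hexagons, and coning defines $g$.

We now correct $g$ near the slits. Let $\Delta_i$ be a closed disc in the interior of $P_i$ containing $\alpha_i$ in its interior, and put $r_i=\sigma i-i$. Both $g$ and $\rho^{r_i}$ are orientation-preserving embeddings of $\Delta_i$ into the interior of the connected surface $P_{\sigma i}$. By the disc theorem for surfaces, they differ by an isotopy of $P_{\sigma i}$ fixing its boundary. After these four isotopies, we have
$$g=\rho^{r_i}\quad\text{on }\Delta_i .$$
By [2.4], this new map $g$ extends over $H^*$.

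It remains to extend $g$ over $H$. First extend it over the discs $Q_{ij}$ by coning, so that it sends $\partial B_i$ onto $\partial B_{\sigma i}$. Define $\varphi_i$ on $\partial(I\times D)$ by
$$\varphi_i=\mathrm{id}\times\rho^{r_i}\ \text{ on }K_i,\qquad\qquad \varphi_i=q_{\sigma i}^{-1}\,g\,q_i\ \text{ outside }K_i .$$
The second formula agrees with $\mathrm{id}\times\rho^{r_i}$ near $K_i$, so $\varphi_i$ is a homeomorphism of the sphere. Extend it to $I\times D$ by coning. Since $\varphi_i\kappa_i=\kappa_{\sigma i}$, it respects the folds and descends to a homeomorphism $B_i\to B_{\sigma i}$ extending $g$.

By [2.2], we have obtained a homeomorphism of $\Sigma$. Let $\Phi$ be its cone. The first relation holds by construction. The map $\varphi_i$ sends $K_j$ onto $K_{\sigma j}$, so the second relation defines $\varphi_{ij}$, with $\varphi_{ii}=\mathrm{id}$. Applying $\Phi$ to $q_i\kappa_j=q_j\kappa_iw$ for $i\neq j$ gives
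$$q_{\sigma j}\kappa_{\sigma i}\,w\,\varphi_{ij}=q_{\sigma j}\kappa_{\sigma i}\,\varphi_{ji}\,w .$$
The third relation follows, because $q_{\sigma j}\kappa_{\sigma i}$ is injective. ∎

### 2.3. Reordering the bands

Given four pointed compact metric spaces $(T_i,o_i)$, we denote by
$$X(T_1,T_2,T_3,T_4)$$
the space obtained by gluing each product $I\times T_i$ to $D$, through $(s,o_i)\sim\iota_i(s)$.

**Theorem 2.6 (Reordering).** *Up to homeomorphism, the space $F_2\big(X(T_1,T_2,T_3,T_4)\big)$ does not depend on the order of the $T_i$.*

*Proof.* Let $X=X(T_1,\dots,T_4)$, and let $Y$ be the space in which $I\times T_i$ is glued along $J_{\sigma i}$ instead. Take the homeomorphisms of [2.5]. For $z,z_1,z_2\in D$, $x\in T_i$ and $y\in T_j$, with possibly $i=j$, set
$$
\begin{aligned}
\{z_1,z_2\}&\longmapsto \Phi(\{z_1,z_2\}),\\
\{(s,x),z\}&\longmapsto\{(s',x),z'\} &&\text{where }(s',z')=\varphi_i(s,z),\\
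\{(s,x),(t,y)\}&\longmapsto\{(s',x),(t',y)\} &&\text{where }(s',t')=\varphi_{ij}(s,t).
\end{aligned}
$$
These formulas define a continuous map $\widetilde X\times\widetilde X\to F_2(Y)$, where $\widetilde X$ is the disjoint union of $D$ and of the $I\times T_i$.

The relation $\varphi_{ji}=w\varphi_{ij}w$ says that this map is symmetric. The relation $\Phi q_i=q_{\sigma i}\varphi_i$ says that the second formula agrees with the first when $x=o_i$. The relation $\varphi_i\kappa_j=\kappa_{\sigma j}\varphi_{ij}$ says that the third agrees with the second when $y=o_j$.

The map therefore descends to the quotient $F_2(X)$ of $\widetilde X\times\widetilde X$. The same formulas, with the inverse homeomorphisms, define its inverse. ∎

Let $E_r$ denote the star with $r$ edges, pointed at its centre. Gluing $I\times E_r$ to $D$ amounts to attaching $r$ rectangular pages along one arc.

**Corollary 2.7 (Non-uniqueness).** *The contractible two-dimensional polyhedra*
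$$X=X(E_2,E_2,E_3,E_3)\qquad\text{and}\qquad Y=X(E_2,E_3,E_2,E_3)$$
*are not homeomorphic, but $F_2(X)\cong F_2(Y)$.*

*Proof.* Both spaces deformation retract onto $D$, and their symmetric squares are homeomorphic by [2.6].

In either space, the points at which it fails to be a surface with boundary form the four arcs $J_i$. Among the components of their complement, only $D\setminus\bigcup J_i$ has a closure meeting several of the arcs. A homeomorphism $X\to Y$ would thus restrict to a homeomorphism of $D$ which permutes the $J_i$ and respects the numbers of pages. This is impossible: the two arcs carrying two pages are consecutive around $\partial D$ in $X$, and opposite in $Y$. ∎

**Remark 2.8.** By Rosicki's theorem [Ro], the cartesian squares $X^2$ and $Y^2$ are not homeomorphic. The dimension two is the least possible for polyhedra, by [CI].

## 3. Recognition of singletons

From now on, $n\ge3$. We say that an integer $e\ge1$ is *visible* if $(n,e)\neq(3,1)$.

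### 3.1. True and false cores

**Lemma 3.1 (True cores).** *Let $X$ be an $\mathfrak M$-space and let $x\in X$ be regular of visible dimension $e$. Then $\{x\}$ is a core of weight $(ne,e)$ in $F_n(X)$.*

*Proof.* Let $M$ be an open neighbourhood of $x$ which is an $e$-cm. By [1.3] and [1.4], the regular points of the open set $F_n(M)$ are exactly the sets with $n$ points, and they have dimension $ne$.

Let $A$ have $k$ points, with $2\le k\le n-1$, and let $\langle U_1,\dots,U_k\rangle\subset F_n(M)$ be a neighbourhood of $A$. On its regular part, the function
$$B\longmapsto(|B\cap U_1|,\dots,|B\cap U_k|)$$
is locally constant. It takes at least two values arbitrarily close to $A$, so $A$ is not unibranch.

On the other hand, if $U\subset M$ is a small connected open set, the subsets of $U$ with $n$ points form a connected space. For $e=1$, this holds because $U$ is an interval. For $e\ge2$, it follows from (M3), applied to the union of the diagonals of $U^n$. Singletons are thus unibranch.

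The singular unibranch locus of $F_n(M)$ is therefore the closed subset $F_1(M)\cong M$. Each of its points is a limit of sets with two points, which are not unibranch. ∎

**Lemma 3.2 (False cores).** *Let $Y$ be an $\mathfrak M$-space, let $e$ be visible and let $A\in F_n(Y)$ have more than one point. Then $A$ is a core of weight $(ne,e)$ if and only if it consists of $n$ distinct points $t,z_2,\dots,z_n$ such that*

* *each $z_j$ is regular, of some dimension $e_j$, with $s=e-\sum e_j\ge0$;*
* *$t$ is a core of $Y$ of weight $\big((n-1)e+s,\ s\big)$.*

*Proof.* Sufficiency follows from [1.8]. Conversely, let $A$ be a core of weight $(ne,e)$. By [1.4], the regular points near $A$ have $n$ points. If $A$ had fewer, the counting function of the previous proof would show that it is not unibranch.

So $A=\{a_1,\dots,a_n\}$ has $n$ points, and we may take the neighbourhood $O$ of [1.7] to be a product $U_1\times\dots\times U_n$. Let $Q\subset O$ be its singular unibranch locus. All the $a_i$ are unibranch, and one of them, say $a_1$, is singular.

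Any point $(a_1,u_2,\dots,u_n)$ with all $u_j$ regular lies in $Q$. Since $Q$ is closed,
$$\{a_1\}\times U_2\times\dots\times U_n\subset Q .$$
Hence every point of $U_j$ is unibranch, for $j\ge2$. If one of these $U_j$ contained a singular point, the same argument would show that every point of $U_1$ is unibranch. All of $O$ would then be unibranch, which the definition of a core forbids.

Thus $a_2,\dots,a_n$ are regular, and we conclude with [1.8]. ∎

**Warning 3.3.** False cores do occur. Subtracting from a finite subset of $\mathbb R^{n-1}$ its coordinatewise minimum gives a splitting
$$F_n(\mathbb R^{n-1})\cong C\times\mathbb R^{n-1}.$$
Suppose that $Y$ contains an open copy of $C$ and a free arc. Then the point $\{0\}\in C$, together with $n-1$ points of the arc, forms an element of $F_n(Y)$ which is locally indistinguishable from a singleton of $F_n(\mathbb R^{n-1})$.

### 3.2. Rigidity

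**Proposition 3.4.** *Let $X$ and $Y$ be $\mathfrak M$-spaces and let $h\colon F_n(X)\to F_n(Y)$ be a homeomorphism. If $\mathcal D(x)$ contains a visible integer $e$, then $h(\{x\})$ is a singleton.*

*Proof.* We use descending induction on $e$, which is possible because the dimensions are bounded. Since singletons form a closed set, we may assume that $x$ is regular of dimension $e$.

Suppose that $h(\{x\})$ is not a singleton. By [3.1] it is a core of weight $(ne,e)$, so we can write it as $\{t,z_2,\dots,z_n\}$, with the notation of [3.2]. Put
$$p=(n-1)e+s .$$
Then $\mathcal D(t)=\{p\}$, with $p>e\ge e_2$ and $p+e_2+\dots+e_n=ne$.

As a locally connected continuum, $Y$ contains a path $z\colon[0,1]\to Y$ from $z_2$ to $z_3$. The set of times $\tau$ such that
$$z(\tau)\in\{t,z_3,\dots,z_n\}\qquad\text{or}\qquad \mathcal D(z(\tau))\ne\{e_2\}$$
is closed, contains $1$ and does not contain $0$. Let $\tau_0$ be its least element, and set
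$$A_\tau=\{t,z(\tau),z_3,\dots,z_n\}.$$

*We claim that $h^{-1}(A_\tau)$ is a singleton for every $\tau\le\tau_0$.* This condition is closed and holds at $0$, so it is enough to show that it is open in $[0,\tau_0)$.

For $\tau<\tau_0$, one has $\mathcal D(A_\tau)=\{ne\}$. Moreover $A_\tau$ is a limit of cores of weight $(ne,e)$, by [3.2], since $z(\tau)$ is a limit of regular points of dimension $e_2$. If $h^{-1}(A_\tau)=\{x'\}$, then [1.3] gives $\mathcal D(x')=\{e\}$, and the same holds on an open neighbourhood $U$ of $x'$. By [3.2], every core of weight $(ne,e)$ in $F_n(U)$ is then a singleton. For $\tau'$ close to $\tau$, the set $h^{-1}(A_{\tau'})$ lies in $F_n(U)$ and is a limit of such cores. It is thus a singleton, which proves the claim.

Write $h^{-1}(A_{\tau_0})=\{x_0\}$. The set $A_{\tau_0}$ contains $t$ and $z_3$, so it is not a singleton. Every integer greater than $e$ is visible, so by the induction hypothesis none of them belongs to $\mathcal D(x_0)$. Consequently
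$$\max\mathcal D(A_{\tau_0})\le ne .$$

Assume first that $z(\tau_0)\in\{t,z_3,\dots,z_n\}$. Counting $t$ twice in [1.3], we find in $\mathcal D(A_{\tau_0})$ the integer
$$2p+e_3+\dots+e_n=ne+p-e_2>ne,$$
a contradiction.

So $A_{\tau_0}$ has $n$ points and $\mathcal D(z(\tau_0))\neq\{e_2\}$. Then $\mathcal D(A_{\tau_0})\ne\{ne\}$, and $\mathcal D(x_0)$ must contain some $e'<e$. Choose a regular point $x'$ of dimension $e'$ very close to $x_0$. The set $A'=h(\{x'\})$ has $n$ points. One of them, say $t'$, lies in a neighbourhood of the core $t$ as in [1.7]. In particular, $\mathcal D(t')=\{p\}$.

If $e'$ is not visible, then $n=3$ and $\mathcal D(A')=\mathcal D(\{x'\})=\{3\}$. This is impossible, as $p\ge 2e\ge4$.

If $e'$ is visible, then $A'$ is a core of weight $(ne',e')$ and [3.2] applies to it. Its regular members have dimension at most $e'<p$. Hence $t'$ is its singular member, a core of weight $\big((n-1)e'+s',s'\big)$ for some $s'$. But a singular unibranch point in our neighbourhood of $t$ is a core of the same weight as $t$. This forces $s'=s$ and $e'=e$, a final contradiction. ∎

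**Theorem 3.5 (Rigidity).** *Let $X$ be an $\mathfrak M$-space and let $Y$ be a compact metric space. Assume that $n\ge4$, or that $n=3$ and $X$ has no regular point of dimension one. Then every homeomorphism $F_n(X)\to F_n(Y)$ restricts to a homeomorphism*
$$X=F_1(X)\;\cong\;F_1(Y)=Y .$$

*Proof.* By [1.5], $Y$ is an $\mathfrak M$-space. If $X$ has no regular point of dimension one, neither has $Y$, by [1.3]. All the dimensions that occur are therefore visible. Apply [3.4] to the homeomorphism and to its inverse. ∎

### 3.3. Three points

When $n=3$, the singletons of a free arc need not be preserved: $F_3(I)$ is a cube [BU]. We shall find the one-dimensional part of $X$ elsewhere in $F_3(X)$.

**Theorem 3.6 (Uniqueness, three points).** *Let $X$ be a compact connected polyhedron and let $Y$ be a compact metric space. If $F_3(X)\cong F_3(Y)$, then $X\cong Y$.*

*Proof.* We may assume that $X$ is not a point, so that $X$ and $Y$ are $\mathfrak M$-spaces [1.5]. When $X$ is a graph, the statement is the theorem of Castañeda and Illanes recalled in the introduction [CI]. We thus assume that $\dim X\ge2$, and we let $h\colon F_3(X)\to F_3(Y)$ be a homeomorphism.

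Write $d=\max\mathcal D$, and consider the closed subsets
$$X^+=\{x: d(x)\ge2\},\qquad \Gamma=\{x: 1\in\mathcal D(x)\},\qquad W=\Gamma\cap X^+,$$
together with their analogues $Y^+$, $\Gamma'$ and $W'$ in $Y$. The set $W$ is finite.

By [3.4] and [1.3], $h$ restricts on singletons to a homeomorphism
$$f\colon X^+\longrightarrow Y^+ .$$
Since $F_3(\Gamma)=\{A:3\in\mathcal D(A)\}$, the map $h$ sends $F_3(\Gamma)$ onto $F_3(\Gamma')$. In particular $f(W)=W'$, and $W'$ is finite too.

Set $Z_0=F_3(\Gamma)$, and let $Z_{i+1}$ be the set of points of $Z_i$ at which the restriction of $d$ to $Z_i$ is not locally constant. These sets are carried by $h$ onto their analogues in $F_3(Y)$. To compute them, we use
$$d(A)=\sum_{a\in A}d(a)+(3-|A|)\max_{a\in A}d(a),$$
and the fact that $d=1$ on the dense subset $\Gamma\setminus W$ of $\Gamma$, while $d\ge2$ on the finite set $W$.

* The sets missing $W$ are open and dense in $Z_0$. They have $d=3$, and all others have $d>3$. So $Z_1$ consists of the sets meeting $W$.
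* In $Z_1$, the function $d$ is constant, equal to $d(v)+2$, near a set made of $v\in W$ and two points outside $W$. Any other set containing $v$ is a limit of such sets and has a larger value. So $Z_2$ consists of the sets meeting $W$ and having at most one point outside $W$.
* In $Z_2$, the function $d$ is constant near a set with one point outside $W$. Any subset of $W$ is a limit of such sets with a smaller value. So $Z_3=F_3(W)$.

The same computation holds in $Y$.

Call a *bridge* any component $\beta$ of the open set $X\setminus X^+=\Gamma\setminus W$, and likewise in $Y$. Its frontier $\partial\beta$ is a non-empty subset of $W$. The components of $Z_2\setminus Z_3$ are the sets
$$[V,\beta]=\{V\cup\{x\}:x\in\beta\},$$
where $\beta$ is a bridge and $V\subset W$ has one or two points. The closure of $[V,\beta]$ contains the singleton $\{v\}$ if and only if $V=\{v\}$ and $v\in\partial\beta$.

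For each $v\in W$, the map $h$ therefore induces a bijection $\beta\mapsto\beta'$ from the bridges abutting on $v$ to those abutting on $f(v)$. It also induces homeomorphisms of pairs $f_{v,\beta}\colon(\bar\beta,\beta)\to(\bar\beta',\beta')$, defined by
$$h(\{v,x\})=\{f(v),f_{v,\beta}(x)\}.$$

Let us check that $f_{v,\beta}=f$ on $\partial\beta$. This is clear at $v$. If $u\in\partial\beta$ is distinct from $v$, then $\{u,v\}$ also lies in the closure of $[\{u\},\beta]$, so that $h(\{u,v\})$ contains $f(u)$. Since $f(u)\ne f(v)$, we get $f_{v,\beta}(u)=f(u)$. In particular, $\partial\beta'=f(\partial\beta)$.

Finally, choose an element $v$ in each non-empty subset $V\subset W$. The bijection attached to $v$ matches the bridges of $X$ with frontier $V$ and the bridges of $Y$ with frontier $f(V)$. Letting $V$ vary, we obtain a bijection between all bridges. There are finitely many of them, so $f$ and the chosen maps $f_{v,\beta}$ glue to a continuous bijection $X\to Y$. It is a homeomorphism by compactness. ∎

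## 4. Further examples

We finish by indicating the scope of the two mechanisms.

### 4.1. Polyhedra of higher dimension

**Proposition 4.1.** *For every $m\ge2$, there exist three pairwise non-homeomorphic compact contractible polyhedra of dimension $m$ whose symmetric squares are homeomorphic.*

*Proof.* Take the stars $E_2,E_3,E_4,E_5$. When $m\ge3$, attach a cube $I^{m-1}$ by a vertex to the free end of one edge of $E_2$. By [2.6], all orderings of these four pointed spaces give the same symmetric square.

The locus where the resulting polyhedron is not a surface with boundary consists of the four arcs $J_i$ and, when $m\ge3$, of $I\times I^{m-1}$. The disc $D$ is the closure of the only complementary component abutting on four components of this locus. As in [2.7], the cyclic order of the numbers $2,3,4,5$ is then a topological invariant, up to reversal. There are three such orders. ∎

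### 4.2. Manifolds and CW-complexes

**Corollary 4.2.** *Compact connected topological manifolds, with or without boundary, have unique $n$-th symmetric product for all $n\ge3$. Finite connected CW-complexes have unique $n$-th symmetric product for all $n\ge4$.*

*Proof.* Manifolds of dimension at most one are polyhedra, covered by [3.5] and [3.6]. Those of higher dimension are $\mathfrak M$-spaces without regular points of dimension one, so [3.5] applies. No triangulation is required.

A finite connected CW-complex is a locally connected continuum of finite dimension. Given a non-empty open subset, choose a cell of the largest dimension meeting it. Their intersection is open in the complex and is a manifold, so regular points are dense. Unless it is a point, the complex is thus an $\mathfrak M$-space, whatever its attaching maps, and [3.5] applies again. ∎
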